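\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{cl}{Corollary}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\title{Multilateral Index Number Systems with Substitution:\\
Sharp Conditions for Existence and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Geary-Khamis and Ikl\'e systems determine purchasing power parities uniquely exactly when the quantity matrix is connected. For Neary's system, which allows consumers to substitute, the corresponding theorem of Hajargasht and Rao requires a nonlinear map to be monotone. We dispense with this hypothesis and determine how much substitution the connectedness criterion tolerates. If elasticities of substitution are at most $1/2$, connectedness is necessary and sufficient for a unique positive solution. The constant $1/2$ is best possible for every connected consumption pattern that contains a cycle. For given expenditure shares the bound rises to $(1+\tau)/2$, where $\tau$ is an explicit measure of the overlap between national budgets, and this value is exact for every positive share matrix. Existence alone holds whenever the elasticities are bounded away from one, on either side, and it can fail when they reach one.
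\end{abstract}

\noindent\textit{Keywords:} purchasing power parities, GAIA system, elasticity of substitution, connected graphs, Hellinger distance\\
\textit{JEL classification:} C43, C62, E31

\section{Introduction}

Comparisons of real income across countries rest on purchasing power parities (PPPs). Several of the methods associated with the International Comparison Program and the Penn World Table obtain the PPPs, together with a vector of international prices, by solving simultaneous equations. The best known is the Geary-Khamis (GK) method (Geary, 1958; Khamis, 1972). It values a fixed national basket at international prices, and so ignores substitution. Neary (2004) corrected this by replacing the fixed basket with the cheapest basket that gives the same utility. His Geary-Allen International Accounts (GAIA) system is a theoretical benchmark for GK; see Feenstra et al.\ (2013) for an application.

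Such a method defines an index only if its equations have a positive solution that is unique up to scale. For fixed baskets the question is settled. Building on Rao (1971), Khamis (1972) and Balk (1996), Hajargasht and Rao (2019), henceforth HR, proved that connectedness of the quantity matrix is necessary and sufficient for two large classes of systems (their Theorems 1 and 5).\footnote{Theorem numbers refer to the arXiv version of HR.} Existence for the GAIA system is discussed by Neary (2004), and the most general treatment we know is HR's Theorem 3. It gives a unique positive solution if a certain nonlinear map is monotone and indecomposable. HR point out that they cannot verify monotonicity in general.

Later work on nonlinear Perron-Frobenius theory, such as Lins (2021), also concerns monotone maps. Cao and Wang (2026) avoid monotonicity by requiring contraction in Hilbert's metric. For CES exchange economies and gravity models they obtain sufficient conditions that, like ours, trade substitution against heterogeneity. Toda and Walsh (2024) survey related results on competitive equilibrium. We know of no sharp condition for the Neary system.

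This paper makes the following contributions. (i) It proves existence of a positive solution for connected data whenever the elasticities of substitution are uniformly below one or uniformly above one, and shows that existence can fail at one (Theorem \ref{th:exist}). (ii) Its main result is that connectedness is necessary and sufficient for a unique solution up to an explicit bound on the elasticities (Theorem \ref{th:unique}). For the Neary system the bound is $(1+\tau)/2\ge 1/2$, where $\tau$ is computed from observed shares. Theorems 1 and 5 of HR are cases of zero elasticity. (iii) It shows that the bound is exact for every positive share matrix, even when a single utility function generates all the data (Theorem \ref{th:sharp}). (iv) It shows that for elasticities between $1/2$ and one, the only consumption graphs that guarantee uniqueness are trees (Theorem \ref{th:tree}). (v) It gives an iteration that converges to the Neary prices throughout the range of Theorem \ref{th:unique}.

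Section 2 introduces the notation and assumptions, and Section 3 describes the systems. Section 4 contains the theorems and their proofs. The Appendix collects the tools borrowed from other fields.

\section{Notation and Basic Concepts}

There are $N\ge2$ commodities and $M\ge2$ countries. Commodity $i$ has price $p_{ij}>0$ and quantity $q_{ij}\ge0$ in country $j$. The matrix $\bq$ has no zero row or column. The expenditure shares are $w_{ij}=p_{ij}q_{ij}/(\bp_j\cdot\bq_j)$, and $\bw$ is the $N\times M$ matrix with columns $\bw_j$. International prices are denoted by $\bP=(P_1,\dots,P_N)$ and are always strictly positive.

\subsection{Cost Functions}

Country $j$ is assigned a continuous utility function $U_j$. Neary takes all the $U_j$ equal, but we allow them to differ. Put
\[
e_j(\bP)=\min\{\bP\cdot\mathbf{h}:\ \mathbf{h}\ge\mathbf 0,\ U_j(\mathbf{h})\ge U_j(\bq_j)\}.
\]
We assume that the minimum is positive and is attained at a single bundle $\bq_j^*(\bP)$. Then $e_j$ is concave, homogeneous of degree one and continuously differentiable, with gradient $\bq_j^*$. The shares at international prices are
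\[
s_{ij}(\bP)=P_i\,q^*_{ij}(\bP)/e_j(\bP).
\]
The data are \emph{rationalized} if $\bq_j^*(\bp_j)=\bq_j$ for all $j$. Our counterexamples all have rationalized data. The positive results need only the following weaker property.

\medskip
\noindent\textbf{(A1)} If $q_{ij}>0$, then $q_{ij}^*(\bP)>0$ for at least one $\bP$.

\subsection{The Elasticity of Substitution}

Let $\sigma\ge0$ with $\sigma\ne1$. Throughout we write $\theta=1-\sigma$ and $z_i=P_i^\theta$.

\medskip
\noindent\textbf{(A2)} For every country $j$ and all $\bP,\bP'$,
\begin{equation}\label{eq:A2}
\sum_{i=1}^N s_{ij}(\bP)\Big(\frac{P_i'}{P_i}\Big)^{\theta}\le\Big(\frac{e_j(\bP')}{e_j(\bP)}\Big)^{\theta}.
\end{equation}

For $\sigma<1$, (A2) says that the elasticity of substitution is \emph{at most} $\sigma$, at all prices and in all directions. For $\sigma>1$ it says that the elasticity is \emph{at least} $\sigma$. Appendix \ref{app:elas} proves this for smooth cost functions, and shows that the same bound on the Allen-Uzawa cross elasticities is sufficient. For $\sigma<1$, (A2) also says that the true cost of living index is at least the CES index of Lloyd (1975).

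Equality holds in \eqref{eq:A2} for the CES cost functions $(\bc\cdot\bz)^{1/\theta}$, but (A2) imposes neither a functional form nor homotheticity. By Jensen's inequality, (A2) remains true when $\sigma$ is moved towards one.

\subsection{Connectedness and Overlap}

The \emph{consumption graph} has the commodities and the countries as vertices, and joins $i$ to $j$ when $q_{ij}>0$. The matrix $\bq$ is \emph{connected} if this graph is connected. This agrees with HR's definition.

We also need a quantitative notion. The \emph{overlap} $\tau\ge0$ of the share matrix is given by
\begin{equation}\label{eq:tau}
\tau^2=\min_{j,k}\ \inf_{0<\lambda<1}\ \sum_{i=1}^N\frac{w_{ij}w_{ik}}{\lambda w_{ij}+(1-\lambda)w_{ik}},
\end{equation}
with $0/0=0$. The identity $ab+\lambda(1-\lambda)(a-b)^2=(\lambda a+(1-\lambda)b)((1-\lambda)a+\lambda b)$ gives the equivalent formula
\begin{equation}\label{eq:tau2}
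1-\tau^2=\max_{j,k}\ \sup_{0<\lambda<1}\ \lambda(1-\lambda)\sum_{i=1}^N\frac{(w_{ij}-w_{ik})^2}{\lambda w_{ij}+(1-\lambda)w_{ik}}.
\end{equation}
Thus $0\le\tau\le1$. The overlap is zero exactly when two countries have no commodity in common, and one exactly when all countries have the same shares. The Cauchy-Schwarz inequality gives the simple bound
\begin{equation}\label{eq:BC}
\tau\ge\min_{j,k}\sum_{i=1}^N\sqrt{w_{ij}w_{ik}}.
\end{equation}

\section{Multilateral Index Number Systems with Substitution}

\subsection{The Neary System and its Weighted Versions}

Fix $\alpha\ge0$ and weights $n_j>0$, for instance populations when quantities are per capita. We study the system
\begin{subequations}\label{eq:sys}
\begin{align}
\frac1{PPP_j}&=\frac{e_j(\bP)}{\bp_j\cdot\bq_j} &&(j=1,\dots,M),\label{eq:sysa}\\
P_i\sum_{j=1}^M\beta_j\,q_{ij}^*(\bP)&=\sum_{j=1}^M\beta_j\,\frac{p_{ij}q_{ij}}{PPP_j} &&(i=1,\dots,N),\label{eq:sysb}
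\end{align}
\end{subequations}
where $\beta_j=n_je_j(\bP)^{\alpha-1}$. The \emph{Neary system} is the case $\alpha=1$; HR state it with $n_j=1$. A smaller $\alpha$ reduces the influence of rich countries on the international prices.

\subsection{GK, Ikl\'e and Related Systems}\label{sec:special}

Take Leontief preferences, so that $e_j(\bP)=\bP\cdot\bq_j$. Then (A1) holds, and (A2) holds with $\sigma=0$.

With $\alpha=1$, \eqref{eq:sys} is the GK system with the country weights of Cuthbert (1999). The system of HR's Theorem 1 has coefficients $c_{ij},d_{ij}$ and unknowns $f_j,g_i$. It is obtained by setting $n_j=1$, $q_{ij}=d_{ij}$, $p_{ij}q_{ij}=c_{ij}$, $P_i=g_i$ and $PPP_j=1/f_j$.

With $\alpha=0$ and $n_j=1$, \eqref{eq:sys} is the system of Ikl\'e (1972). The system of HR's Theorem 5 has coefficients $d_{ij},e_{ij}$. It is obtained by setting $\alpha=0$, $n_j=\sum_id_{ij}$, $q_{ij}=d_{ij}e_{ij}$, $p_{ij}q_{ij}=d_{ij}$, $P_i=1/g_i$ and $PPP_j=1/f_j$.

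\subsection{The System in Share Form}

Substituting \eqref{eq:sysa} into \eqref{eq:sysb} shows that \eqref{eq:sys} is equivalent to $\bV(\bP)=\mathbf 0$, where
\begin{equation}\label{eq:V}
\bV(\bP)=\sum_{j=1}^My_j(\bP)\big(\bs_j(\bP)-\bw_j\big),\qquad
y_j(\bP)=\frac{n_je_j(\bP)^\alpha}{\sum_kn_ke_k(\bP)^\alpha}.
\end{equation}
The function $\bV$ is continuous and homogeneous of degree zero. Its components lie in $[-1,1]$ and sum to zero. A \emph{solution} is a strictly positive zero of $\bV$, and \emph{unique} means unique up to a positive factor. The PPPs are then given by \eqref{eq:sysa}.

\section{Existence and Uniqueness Theorems}

\subsection{An Existence Theorem}

\begin{thm}\label{th:exist}
(i) If (A1) and (A2) hold for some $\sigma\neq1$ and $\bq$ is connected, then \eqref{eq:sys} has a solution.

(ii) Let $\varepsilon>0$. There are a utility function on three commodities, with all elasticities of substitution in $[1-\varepsilon,1]$, and strictly positive data for two countries rationalized by it, such that \eqref{eq:sys} has no solution for any $\alpha,n_1,n_2$. The same holds with $[1,1+\varepsilon]$ in place of $[1-\varepsilon,1]$.
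\end{thm}

The proof uses the following bounds. Let $T_j$ be the set of commodities $i$ with $s_{ij}(\bP)>0$ for some $\bP$, and put $\zeta_j=\max_{i\in T_j}z_i$.

\begin{lm}\label{lm:bounds}
Assume (A1) and (A2).

(i) There is a constant $K$ such that $K^{-1}\zeta_j\le e_j(\bP)^\theta\le K\zeta_j$ and $s_{ij}(\bP)\le Kz_i/\zeta_j$ for all $i$, $j$ and $\bP$.

(ii) If $\sigma<1$, then for every $\bP$ we have $s_{ij}(\bP)>0$ if and only if $q_{ij}>0$.
\end{lm}

\begin{proof}
(i) Let $i\in T_j$, and fix $\hat\bP$ with $s_{ij}(\hat\bP)>0$. Apply \eqref{eq:A2} to the pair $(\hat\bP,\bP)$ and keep only the $i$-th term. This bounds $e_j(\bP)^\theta$ below by a constant multiple of $z_i$, which gives the first inequality. Applying \eqref{eq:A2} to $(\bP,\mathbf 1)$ gives $s_{ij}(\bP)e_j(\bP)^\theta\le e_j(\mathbf 1)^\theta z_i$ for every $i$. Summing this over $T_j$ gives the second inequality, and combining it with the first gives the third.

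(ii) If $i\in T_j$, then by (i) $e_j$ is unbounded as the $i$-th price alone increases. But $e_j$ never exceeds the cost of $\bq_j$, or that of any fixed bundle $\bq_j^*(\bP)$. So each of these bundles contains commodity $i$. If $i\notin T_j$, then $s_{ij}=0$ by definition and $q_{ij}=0$ by (A1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exist}(i)]
Use the coordinates $x_i=\log z_i$, and regard $\bV$ as a map of the hyperplane $\mathcal L=\{\bx:\sum_ix_i=0\}$ into itself.

\emph{Step 1.} We claim that for each $A\ge0$ there is $g(A)>0$ such that, for every nonempty proper set $I$ of commodities,
\begin{equation}\label{eq:gap}
\max_{i\in I}x_i-\min_{i\in I}x_i\le A\quad\text{and}\quad\min_{i\in I}x_i-\max_{i\notin I}x_i\ge g(A)
\quad\Longrightarrow\quad\sum_{i\in I}V_i>0 .
\end{equation}
Let $J$ be the set of countries whose $T_j$ meets $I$. By (A1), the other countries contribute nothing to $\sum_{i\in I}V_i$. For $j,k\in J$, Lemma \ref{lm:bounds} gives
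\[
\sum_{i\notin I}s_{ij}\le NK\exp(-g(A)),\qquad \frac{y_j}{y_k}\le C:=(K^2\exp A)^{\alpha/|\theta|}.
\]
By connectedness some country $k$ consumes commodities both inside and outside $I$, and $k\in J$ by (A1). If $\underline w$ is the smallest positive entry of $\bw$, then
\[
\sum_{i\in I}V_i=\sum_{j\in J}y_j\sum_{i\notin I}(w_{ij}-s_{ij})\ge y_k\big(\underline w-MCNK\exp(-g(A))\big).
\]
This is positive if $g(A)$ is large enough.

\emph{Step 2.} Choose $\xi_1>\dots>\xi_N$ successively, with $\xi_r-\xi_{r+1}\ge g(\xi_1-\xi_r)$, and shift them so that they sum to zero. Then $\xi_1+\dots+\xi_r>0$ for $1\le r<N$. The set
\[
\Omega=\Big\{\bx\in\mathcal L:\ \sum_{i\in I}x_i<\xi_1+\dots+\xi_{|I|}\ \text{ for all nonempty proper } I\Big\}
\]
is bounded, is open in $\mathcal L$, and contains $\mathbf 0$.

At a boundary point, the constraint for some $I$ holds with equality. Let $r=|I|$. For $i\in I$, the constraints for $\{i\}$ and $I\setminus\{i\}$ give $\xi_r\le x_i\le\xi_1$. For $i\notin I$, the constraint for $I\cup\{i\}$ gives $x_i\le\xi_{r+1}$. (For the empty and the full set the constraints hold trivially with equality.) By \eqref{eq:gap}, $\sum_{i\in I}V_i>0$. Also $\sum_{i\in I}x_i>0$, so no convex combination of $\bx$ and $\bV$ vanishes at this point. By Appendix \ref{app:degree},
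\begin{equation}\label{eq:deg}
\deg(\bV,\Omega,\mathbf 0)=1,
\end{equation}
and $\bV$ has a zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exist}(ii)]
Put $a=\log(P_1/P_3)$, $b=\log(P_2/P_3)$ and $\ell(a)=\log(1+\exp a)$. Let $\chi$ be a smooth convex function with $\chi=0$ on $(-\infty,0]$, $\chi'>0$ on $(0,\infty)$ and $\chi'=1$ on $[1,\infty)$. For a small $\delta\ne0$ define
\[
\psi_1=\sqrt{1+b^2},\qquad \psi_2=4+\chi(\ell(a)-b)+\chi(b-1),\qquad e_j=(P_1P_2P_3)^{1/3}\exp(\delta\psi_j).
\]
Both $\psi_j$ are convex in $(a,b)$, with bounded first and second derivatives. Hence the shares of $e_j$ are $1/3+O(\delta)$, uniformly in $\bP$. By \eqref{eq:hess}, there is a constant $C$ such that its elasticities lie in $[1-C\delta,1]$ if $\delta>0$, and in $[1,1+C|\delta|]$ if $\delta<0$. In particular $e_j$ is increasing and concave. The same holds with any convex combination of $\psi_1$ and $\psi_2$ in the exponent.

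Since $\chi(u)\ge\max(0,u-1)$, we have $\psi_2\ge|b|+2\ge\psi_1+1$. So one of the two cost functions, say $e_-$, lies everywhere below the other, $e_+$. Let $e(\bP,u)$ equal $ue_-$ for $0\le u\le1$, $e_-^{2-u}e_+^{u-1}$ for $1\le u\le2$, and $(u-1)e_+$ for $u\ge2$. This function is continuous and strictly increasing in $u$. By duality it is the cost function of $U(\mathbf h)=\max\{u:\bP\cdot\mathbf h\ge e(\bP,u)\text{ for all }\bP\}$, and it satisfies the elasticity bounds at every utility level.

Take $\bp_1=(1,1,1)$, $\bp_2=(1,2,1)$ and $\bq_j=\nabla e_j(\bp_j)$. The gradient of $\psi_j$ vanishes at $\bp_j$, so all observed shares equal $1/3$. The equation $V_1=0$ reads $y_2\,\chi'(\ell(a)-b)\,\ell'(a)=0$, and forces $b\ge\ell(a)>0$. The equation $V_2=0$ then reads
\[
y_1\frac{b}{\sqrt{1+b^2}}+y_2\,\chi'(b-1)=0,
\]
which is impossible.
\end{proof}

\subsection{A Uniqueness Theorem}

Define the critical elasticity
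\begin{equation}\label{eq:crit}
\sigma^*=1-\frac{\alpha(1-\tau)}2 .
\end{equation}
For the Neary system, $\sigma^*=(1+\tau)/2$.

\begin{thm}\label{th:unique}
Assume (A1) and (A2), with $\sigma<1$ and $\sigma\le\sigma^*$. Then \eqref{eq:sys} has a unique solution if and only if $\bq$ is connected.
\end{thm}

Three comments relate the theorem to earlier results.
\begin{itemize}
\item For $\alpha\le2$ the value $\sigma=0$ is always allowed. By Section \ref{sec:special}, the theorem contains Theorems 1 and 5 of HR.

\item For the Neary system with $n_j=1$, HR assume that $G_i(\bP)=\sum_jw_{ij}e_j(\bP)/\sum_jq^*_{ij}(\bP)$ is monotone. This can fail for every $\sigma>0$. Take $N=M=2$, $\bw_1=(1-\varepsilon,\varepsilon)$ and $\bw_2=(\varepsilon,1-\varepsilon)$, with $e_1=(\bw_1\cdot\bz)^{1/\theta}$ and $e_2=(z_1/2+z_2/2)^{1/\theta}$. At $\bP=\mathbf 1$, the elasticity of $G_1$ with respect to $P_2$ tends to $-\sigma/6$ as $\varepsilon\to0$.

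\item Monotonicity can also hold outside our range. It then needs HR's indecomposability hypothesis, which cannot be replaced by connectedness as in their Corollary 2. For data generated by a common Cobb-Douglas function, $\mathbf G$ is the identity map and every $\bP$ is a solution.
\end{itemize}

The proof measures the distance between two vectors of country weights. For probability vectors, let $H(\by,\by')=\sum_j(\sqrt{y_j}-\sqrt{\smash[b]{y_j'}})^2$ be the squared Hellinger distance. We use two known inequalities, both proved in Appendix \ref{app:ineq}. The first is
\begin{equation}\label{eq:sdpi}
H(\bw\by,\bw\by')\le(1-\tau^2)\,H(\by,\by').
\end{equation}
The second holds for $a,b>0$ and $0<t\le1/2$, and is strict unless $a=b$ or $t=1/2$:
\begin{equation}\label{eq:heinz}
a^{1-t}b^t+a^tb^{1-t}\le a+b-4t(1-t)(\sqrt a-\sqrt b)^2 .
\end{equation}

\begin{lm}\label{lm:key}
Let $\bq$ be connected and $\alpha>0$. Assume (A2), and suppose that $t=\theta/\alpha$ is positive and satisfies $(1-\tau)/2\le t\le1/2$. If $\bP$ is a solution and $\bP'$ is not proportional to $\bP$, then
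\begin{equation}\label{eq:key}
\sum_{i=1}^N\Big(\frac{P_i}{P_i'}\Big)^\theta V_i(\bP')<0 .
\end{equation}
\end{lm}

\begin{proof}
Rescale $\bP'$ so that $\sum_jn_je_j(\bP')^\alpha=\sum_jn_je_j(\bP)^\alpha$. Write
\[
\by=\by(\bP),\quad \by'=\by(\bP'),\quad \bmu=\bw\by,\quad \bmu'=\bw\by',\quad r_i=(P_i'/P_i)^\theta .
\]
The first four are strictly positive probability vectors, and $(e_j(\bP')/e_j(\bP))^\theta=(y_j'/y_j)^t$.

Since $\bP$ is a solution, $\sum_jy_j\bs_j(\bP)=\bmu$. Multiplying \eqref{eq:A2} by $y_j$ and summing over $j$ therefore gives
\[
\sum_i\mu_ir_i\le\sum_jy_j^{1-t}(y_j')^{t}.
\]
Next, $\sum_jy_j'\bs_j(\bP')=\bmu'+\bV(\bP')$. So \eqref{eq:A2}, with $\bP$ and $\bP'$ exchanged, gives
\[
\sum_i\frac{\mu_i'+V_i(\bP')}{r_i}\le\sum_jy_j^{t}(y_j')^{1-t}.
\]
Add these two inequalities. By \eqref{eq:heinz}, the right side of the sum is at most $2-4t(1-t)H(\by,\by')$. On the left side,
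\[
\sum_i\Big(\mu_ir_i+\frac{\mu_i'}{r_i}\Big)=2-H(\bmu,\bmu')+Q,\qquad\text{where }Q=\sum_i\Big(\sqrt{\mu_ir_i}-\sqrt{\mu_i'/r_i}\Big)^2 .
\]
Hence
\begin{equation}\label{eq:chain}
\sum_i\frac{V_i(\bP')}{r_i}\le\Big[H(\bmu,\bmu')-4t(1-t)H(\by,\by')\Big]-Q .
\end{equation}
We have $4t(1-t)=1-(1-2t)^2\ge1-\tau^2$, so the bracket is nonpositive by \eqref{eq:sdpi}.

Suppose that \eqref{eq:key} fails. Then \eqref{eq:chain} is an equality, and both the bracket and $Q$ vanish. We claim that $\by=\by'$. If $t<1/2$, this follows from the strictness of \eqref{eq:heinz}. If $t=1/2$, the vanishing of the bracket means that
\[
\sum_i\sqrt{\mu_i\mu_i'}=\sum_i\sum_jw_{ij}\sqrt{y_jy_j'} .
\]
By Cauchy-Schwarz, the $i$-th term on the left is at least the $i$-th term on the right. Equality requires $y_j'/y_j$ to be the same for all countries that consume $i$. Connectedness makes this ratio constant, and so equal to one.

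Thus $\bmu=\bmu'$, and $Q=0$ gives $r_i=1$ for all $i$. Then $\bP'=\bP$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:unique}]
\emph{Sufficiency.} Theorem \ref{th:exist} gives a solution $\bP$. Suppose first that $\alpha>0$. If $\sigma<1-\alpha/2$, raise $\sigma$ to $1-\alpha/2$, which preserves all the hypotheses. Now $0<t\le1/2$, and the condition $\sigma\le\sigma^*$ says that $t\ge(1-\tau)/2$. By Lemma \ref{lm:key}, $\bV(\bP')\ne\mathbf 0$ unless $\bP'$ is proportional to $\bP$.

Now let $\alpha=0$, so that $\by$ does not depend on prices. Let $\bP'$ be a second solution, and put $r_i=(P_i'/P_i)^\theta$. Jensen's inequality and two applications of \eqref{eq:A2} give
\[
\sum_i\big(s_{ij}(\bP)-s_{ij}(\bP')\big)\log r_i\le\log\sum_is_{ij}(\bP)r_i+\log\sum_i\frac{s_{ij}(\bP')}{r_i}\le0 .
\]
The $\by$-weighted sum of the left sides is zero, so equality holds for each $j$. By the equality case of Jensen's inequality and Lemma \ref{lm:bounds}(ii), $r_i$ is constant over the commodities consumed in country $j$. By connectedness it is constant over all commodities.

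\emph{Necessity.} By Lemma \ref{lm:bounds}(ii), $e_j$ depends only on the prices of the commodities consumed in country $j$. So \eqref{eq:sys} splits into one system for each component of the consumption graph. If there are several components, the prices in one of them can be rescaled independently of the rest. No solution is then unique, and neither are its PPP ratios.
\end{proof}

Inequality \eqref{eq:key} plays the part that the weak axiom plays in the stability argument of Arrow, Block and Hurwicz (1959). It yields a method of computation that does not require $\sigma$ to be known.

\begin{cl}\label{cl:alg}
Under the hypotheses of Theorem \ref{th:unique}, let $\bq$ be connected and $\alpha>0$. From any positive $\bP^{(1)}$, the iteration $P_i^{(k+1)}=P_i^{(k)}\exp\big(-V_i(\bP^{(k)})/k\big)$ converges to a solution.
\end{cl}

\begin{proof}
The iteration preserves $\prod_iP_i$. Let $\bP^*$ be the solution with the same product. Adjust $\sigma$ as in the last proof, so that Lemma \ref{lm:key} applies, and put
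\[
L(\bP)=\sum_i(P_i^*/P_i)^\theta,\qquad D(\bP)=-\sum_i(P^*_i/P_i)^\theta V_i(\bP).
\]
Among price vectors with the given product, $L$ has compact sublevel sets and attains its minimum $N$ only at $\bP^*$. Also $D>0$ except at $\bP^*$. Since $\exp u\le1+u+u^2$ for $|u|\le1$,
\[
L(\bP^{(k+1)})\le(1+k^{-2})L(\bP^{(k)})-\theta D(\bP^{(k)})/k .
\]
As $\prod_k(1+k^{-2})<\infty$, the sequence $L(\bP^{(k)})$ converges and $\sum_kD(\bP^{(k)})/k<\infty$. So $D$ tends to zero along a subsequence, which by compactness converges to $\bP^*$. Hence $L(\bP^{(k)})\to N$, and the whole sequence converges to $\bP^*$.
\end{proof}

\subsection{Exactness of the Bound for Given Expenditure Shares}

\begin{thm}\label{th:sharp}
Let $\alpha>0$ and let $\bw$ be any strictly positive share matrix. Let $\sigma\ge0$ satisfy $\sigma>\sigma^*$ and $\sigma\ne1$. Then there are a common utility function with constant elasticity of substitution $\sigma$, data with shares $\bw$ rationalized by it, and positive integers $n_j$, such that \eqref{eq:sys} has three solutions whose PPP vectors are pairwise non-proportional.
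\end{thm}

The weights $n_j$ can be removed in two ways. One may list country $j$ a total of $n_j$ times, which leaves $\tau$ unchanged. If preferences are allowed to differ, one may instead multiply $\bq_j$ and $e_j$ by $n_j^{1/\alpha}$.

The proof finds a solution at which a slope has the wrong sign. This is a familiar way to construct multiple competitive equilibria; see Toda and Walsh (2024).

\begin{proof}
Put $\rho=\alpha/\theta$. If $\sigma<1$, the hypothesis says that $1-2/\rho>\tau$, and in particular $\rho>2$. If $\sigma>1$, then $\rho<0$.

\emph{Step 1: two countries.} Give two countries shares $\ba,\bb$, weights $\lambda$ and $\bar\lambda=1-\lambda$, and cost functions $(\bc\cdot\bz)^{1/\theta}$ and $(\bd\cdot\bz)^{1/\theta}$. Here $\ba,\bb,\bc,\bd$ are strictly positive probability vectors. For $r>0$ define
\begin{equation}\label{eq:zr}
z_i(r)=\frac{\lambda r^\rho a_i+\bar\lambda b_i}{\lambda r^{\rho-1}c_i+\bar\lambda d_i},\qquad R(r)=\frac{\bc\cdot\bz(r)}{\bd\cdot\bz(r)} .
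\end{equation}
Clearing denominators and summing over $i$ gives $\lambda r^{\rho-1}\bc\cdot\bz+\bar\lambda\,\bd\cdot\bz=\lambda r^\rho+\bar\lambda$. If $R(r)=r$, it follows that $\bd\cdot\bz=1$ and $\bc\cdot\bz=r$. The definition of $\bz(r)$ is then exactly the equation $\bV=\mathbf 0$. So each fixed point of $R$ gives a solution with $e_1/e_2=r^{1/\theta}$, and different fixed points give different PPP ratios.

The function $R$ is continuous and lies between $\min_ic_i/d_i$ and $\max_ic_i/d_i$. It therefore has at least three fixed points if
\begin{equation}\label{eq:cross}
R(r_1)<r_1\quad\text{and}\quad R(r_2)>r_2\quad\text{for some }r_1<r_2 .
\end{equation}
Suppose that $\lambda\bc+\bar\lambda\bd=\bmu$, where $\bmu=\lambda\ba+\bar\lambda\bb$. Then $\bz(1)=\mathbf 1$, $R(1)=1$ and $z_i'(1)=\lambda(\rho a_i-(\rho-1)c_i)/\mu_i$. Using $\ba=\bmu+\bar\lambda(\ba-\bb)$ and $\bc=\bmu+\bar\lambda(\bc-\bd)$, we find
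\begin{equation}\label{eq:slope}
R'(1)=\lambda\bar\lambda\sum_i\frac{(c_i-d_i)\big[\rho(a_i-b_i)-(\rho-1)(c_i-d_i)\big]}{\mu_i}.
\end{equation}
Condition \eqref{eq:cross} holds whenever $R'(1)>1$.

\emph{Step 2: choice of parameters.} Let $\sigma<1$. By \eqref{eq:tau2}, there are columns $\ba,\bb$ of $\bw$ and a weight $\lambda$ such that
\[
\kappa:=\lambda\bar\lambda\sum_i\frac{(a_i-b_i)^2}{\mu_i}>1-\Big(1-\frac2\rho\Big)^2=\frac{4(\rho-1)}{\rho^2}.
\]
Put $\nu=\rho/(2\rho-2)\in(0,1)$, $\bc=\nu\ba+(1-\nu)\bmu$ and $\bd=\nu\bb+(1-\nu)\bmu$. Then \eqref{eq:slope} gives $R'(1)=\kappa\rho^2/(4\rho-4)>1$.

Let $\sigma>1$. Take the first two columns as $\ba,\bb$, and set $\lambda=b_1/(1-a_1+b_1)$, so that $\mu_1=\lambda$. At $\bc=(1,0,\dots,0)$ and $\bd=(0,\mu_2,\dots,\mu_N)/\bar\lambda$, the right side of \eqref{eq:slope} equals $1-\rho(1-a_1+b_1)>1$. Move $\bc$ and $\bd$ towards $\bmu$ by the same small fraction. This makes them strictly positive and preserves both $\lambda\bc+\bar\lambda\bd=\bmu$ and $R'(1)>1$.

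\emph{Step 3: one utility function for all countries.} Relabel so that $\ba=\bw_1$ and $\bb=\bw_2$. Consider the non-homothetic CES cost function of Hanoch (1975),
\[
e(\bP,u)=\Big(\sum_ic_i\,(u^{\varepsilon_i}P_i)^\theta\Big)^{1/\theta},\qquad\varepsilon_i=1+\frac{\log(d_i/c_i)}{\theta\log \bar u},
\]
where $\bar u>1$ is so large that every $\varepsilon_i$ is positive. Then $e(\bP,1)=(\bc\cdot\bz)^{1/\theta}$ and $e(\bP,\bar u)=\bar u\,(\bd\cdot\bz)^{1/\theta}$.

Place country 1 at utility $1$, with prices $p_{i1}=(w_{i1}/c_i)^{1/\theta}$. Place every other country $j$ at utility $\bar u$, with prices $p_{ij}=(w_{ij}/d_i)^{1/\theta}$. Let $\bq_j$ be the cost-minimizing bundles. These data are rationalized and have share matrix $\bw$.

Their system is that of Step 1, with $\lambda/\bar\lambda$ replaced by $n_1/(\bar u^\alpha\sum_{j\ge2}n_j)$ and $\bb$ replaced by $\sum_{j\ge2}n_j\bw_j/\sum_{j\ge2}n_j$. Take $n_j=1$ for $j\ge3$. Suitable large integers $n_1,n_2$ then make both changes arbitrarily small. The strict inequalities \eqref{eq:cross} survive, and give three solutions.
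\end{proof}

\noindent\emph{Example.} Consider the Neary system with $n_1=n_2=1$, $\sigma=2/3$ and
\[
e_1=(5P_1^{1/3}+P_2^{1/3})^3,\quad e_2=(P_1^{1/3}+5P_2^{1/3})^3,\quad \bp_1=(1331,1),\quad\bp_2=(1,1331).
\]
The rationalized shares are $\bw_1=(55,1)/56$ and $\bw_2=(1,55)/56$, so $\sigma^*\approx0.632$. At $\bP=(27,1)$ we have $e_1/e_2=8$, $s_{11}=15/16$ and $s_{12}=3/8$. This is a solution, because $8\cdot\frac{15}{16}+\frac38=8\cdot\frac{55}{56}+\frac1{56}$. By symmetry, $(1,1)$ and $(1,27)$ are solutions too. The same data thus give $PPP_2/PPP_1=8$, $1$ and $1/8$.

\subsection{Exactness of the Bound for a Given Consumption Graph}

Since $\sigma^*\ge1-\alpha/2$, connectedness alone decides uniqueness up to the elasticity $1-\alpha/2$. The next theorem gives the graph condition that replaces it beyond this point.

\begin{thm}\label{th:tree}
Let $\sigma\ge0$ satisfy $1-\alpha/2<\sigma<1$. Fix the weights $n_j$ and a connected consumption graph $\Gamma$. System \eqref{eq:sys} has a unique solution for all data with graph $\Gamma$ and all $U_1,\dots,U_M$ satisfying (A1) and (A2) if and only if $\Gamma$ is a tree. If $\Gamma$ is not a tree, the PPPs fail to be unique for some rationalized data with country-specific CES preferences.
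\end{thm}

\begin{proof}[Proof of Sufficiency]
A solution exists by Theorem \ref{th:exist}. At any solution, the matrix with entries $y_j(s_{ij}-w_{ij})$ has zero row and column sums. By Lemma \ref{lm:bounds}(ii) it is supported on the edges of $\Gamma$. Removing the leaves of the tree one at a time shows that it vanishes. So $\bs_j=\bw_j$ for all $j$, and the solution also solves the system with $\alpha=0$. That system has a unique solution by Theorem \ref{th:unique}.
\end{proof}

\begin{proof}[Proof of Necessity]
Here $\rho=\alpha/\theta>2$. Let $\mathbf X$ and $\mathbf Y$ be nonnegative matrices that are positive exactly on the edges of $\Gamma$ and have the same row sums and the same column sums. Denote the column sums by $m_j$, and define
\[
e_j=(m_j/n_j)^{1/\alpha}\,(\mathbf X_j\cdot\bz/m_j)^{1/\theta}.
\]
Take $p_{ij}=(Y_{ij}/X_{ij})^{1/\theta}$ on the edges, $p_{ij}=1$ elsewhere, and $\bq_j=\nabla e_j(\bp_j)$. These data are rationalized, have graph $\Gamma$, and have shares $\bw_j=\mathbf Y_j/m_j$.

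In the coordinates $x_i=\log z_i$, the point $\bx=\mathbf 0$ is a zero of $\bV$. The derivative of $\bV$ there is a positive multiple of
\[
\mathbf J=\sum_j\Big[\diag(\mathbf X_j)-\frac{\mathbf X_j\mathbf X_j^{\top}}{m_j}+\rho\,\frac{(\mathbf X_j-\mathbf Y_j)\mathbf X_j^{\top}}{m_j}\Big].
\]
The rows and columns of $\mathbf J$ sum to zero. Its principal minors of order $N-1$ therefore have a common value $\Delta$, and its restriction to $\mathcal L$ has determinant $N\Delta$.

If $\Delta<0$, then \eqref{eq:deg} and Appendix \ref{app:degree} show that $\bV$ has a second zero in $\Omega$. For CES preferences, $V_i=0$ expresses $z_i$ as a homogeneous function of $e_1,\dots,e_M$, so the two solutions have non-proportional PPPs. It remains to find $\mathbf X,\mathbf Y$ with $\Delta<0$.

\emph{A cycle.} Suppose that $N=M=\ell\ge2$, and that country $j$ consumes commodities $j$ and $j+1$ modulo $\ell$. Set
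\[
X_{11}=X_{\ell\ell}=1-\varepsilon,\qquad X_{21}=X_{1\ell}=\varepsilon,\qquad X_{jj}=X_{j+1,j}=2B\quad(1<j<\ell).
\]
For all $j$, set $Y_{jj}=X_{jj}+f$ and $Y_{j+1,j}=X_{j+1,j}-f$, where $0<f<\varepsilon<1/2<B$. Then
\[
J_{11}=2\varepsilon(1-\varepsilon)-\rho f(1-2\varepsilon).
\]
Since $\rho>2$, this is negative for small $\varepsilon$ and $f$ close to $\varepsilon$. The matrix $\mathbf J$ equals $B$ times the Laplacian of the path $2,3,\dots,\ell$, plus a matrix independent of $B$. Deleting the last row and column shows that $\Delta$ is a polynomial in $B$ with leading term $J_{11}B^{\ell-2}$. So $\Delta<0$ for large $B$.

\emph{A general graph.} Start from a cycle in $\Gamma$ and add the other edges one at a time, keeping the graph connected. Give each new edge the value $X_{ij}=Y_{ij}=h$, with $h>0$ small. There are three cases.
\begin{itemize}
\item If both endpoints are already present, $\Delta$ changes by $O(h)$.
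\item If the country is new, it consumes one commodity and contributes nothing to $\mathbf J$.
\item If the commodity is new, its row and column in $\mathbf J$ are $O(h)$, its diagonal entry is $h+O(h^2)$, and the other entries change by $O(h)$. Deleting the row and column of an old commodity gives the new minor $h\Delta+O(h^2)$.
\end{itemize}
In each case the minor stays negative when $h$ is small enough.
\end{proof}

\subsection{Existence and Uniqueness for the Neary System}

Setting $\alpha=1$ in the four theorems gives the following statement.

\begin{cl}
Consider the Neary system with rationalized data, and suppose that all elasticities of substitution are at most $\sigma<1$.

(i) If $\bq$ is connected, a positive solution exists. This is false for $\sigma=1$.

(ii) If $\sigma\le(1+\tau)/2$, and in particular if $\sigma\le1/2$, there is a unique positive solution if and only if $\bq$ is connected.

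(iii) The bound $(1+\tau)/2$ cannot be raised for any strictly positive share matrix, in the sense of Theorem \ref{th:sharp}. The bound $1/2$ cannot be raised for any connected consumption graph other than a tree, in the sense of Theorem \ref{th:tree}.
\end{cl}

The condition in (ii) is easy to check. For two countries with budget shares $(0.5,0.3,0.2)$ and $(0.1,0.3,0.6)$, inequality \eqref{eq:BC} gives $\tau>0.86$. The Neary index is then well defined for all elasticities up to $0.93$, whatever the national prices and country sizes.

\section{Conclusion}

The connectedness criterion extends from fixed baskets to the Neary system as far as an elasticity of substitution of $1/2$. Beyond that value, the overlap of national budgets determines how much further uniqueness is guaranteed. Existence is more robust, but it can fail when the elasticities reach one.

Our thresholds are exact for conditions that use a bound on the elasticities together with either the consumption graph or a positive share matrix. Particular data may still have a unique solution above them. We have not determined the exact threshold for an individual share matrix with zero entries, or the gain from also using the observed prices.

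\begin{thebibliography}{99}\small
\bibitem{ABH} Arrow, K.J., Block, H.D., Hurwicz, L. (1959). On the stability of the competitive equilibrium, II. \emph{Econometrica} 27, 82--109.
\bibitem{Balk} Balk, B.M. (1996). A comparison of ten methods for multilateral international price and volume comparison. \emph{Journal of Official Statistics} 12, 199--222.
\bibitem{Bh} Bhatia, R. (2006). Interpolating the arithmetic-geometric mean inequality and its operator version. \emph{Linear Algebra and its Applications} 413, 355--363.
\bibitem{CW} Cao, Z., Wang, S. (2026). Hilbert elasticity. arXiv:2612.40982.
\bibitem{CRS} Choi, M.-D., Ruskai, M.B., Seneta, E. (1994). Equivalence of certain entropy contraction coefficients. \emph{Linear Algebra and its Applications} 208/209, 29--36.
\bibitem{Cu} Cuthbert, J.R. (1999). Categorisation of additive purchasing power parities. \emph{Review of Income and Wealth} 45, 235--249.
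\bibitem{De} Deimling, K. (1985). \emph{Nonlinear Functional Analysis}. Springer.
\bibitem{Di} Dierker, E. (1972). Two remarks on the number of equilibria of an economy. \emph{Econometrica} 40, 951--953.
\bibitem{FMNR} Feenstra, R.C., Ma, H., Neary, J.P., Rao, D.S.P. (2013). Who shrunk China? Puzzles in the measurement of real GDP. \emph{Economic Journal} 123, 1100--1129.
\bibitem{Fr} Frenger, P. (1985). A directional shadow elasticity of substitution. Discussion Paper 7, Central Bureau of Statistics, Oslo.
\bibitem{Ge} Geary, R.C. (1958). A note on the comparison of exchange rates and purchasing power between countries. \emph{Journal of the Royal Statistical Society A} 121, 97--99.
\bibitem{HR} Hajargasht, G., Rao, D.S.P. (2019). Multilateral index number systems for international price comparisons: properties, existence and uniqueness. \emph{Journal of Mathematical Economics} 83, 36--47. arXiv:1811.04197.
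\bibitem{Ha} Hanoch, G. (1975). Production and demand models with direct or indirect implicit additivity. \emph{Econometrica} 43, 395--419.
\bibitem{Ik} Ikl\'e, D.M. (1972). A new approach to the index number problem. \emph{Quarterly Journal of Economics} 86, 188--211.
\bibitem{Kh} Khamis, S.H. (1972). A new system of index numbers for national and international purposes. \emph{Journal of the Royal Statistical Society A} 135, 96--121.
\bibitem{Li} Lins, B. (2021). A unified approach to nonlinear Perron-Frobenius theory. arXiv:2111.01219.
\bibitem{Ll} Lloyd, P.J. (1975). Substitution effects and biases in nontrue price indices. \emph{American Economic Review} 65, 301--313.
\bibitem{Ne} Neary, J.P. (2004). Rationalizing the Penn World Table: true multilateral indices for international comparisons of real income. \emph{American Economic Review} 94, 1411--1428.
\bibitem{OP} Ordentlich, O., Polyanskiy, Y. (2020). Strong data processing constant is achieved by binary inputs. arXiv:2010.01987.
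\bibitem{Ra} Rao, D.S.P. (1971). On the existence and uniqueness of a new class of index numbers. \emph{Sankhy\=a B} 33, 341--354.
\bibitem{TW} Toda, A.A., Walsh, K.J. (2024). Recent advances on uniqueness of competitive equilibrium. \emph{Journal of Mathematical Economics} 113. arXiv:2402.00998.
\end{thebibliography}

\appendix
\section{Mathematical Toolkit}

\subsection{Elasticities of Substitution and Assumption (A2)}\label{app:elas}

Drop the country index and put $F(\bz)=e(\bP)^\theta$. This function is homogeneous of degree one, and $\partial F/\partial z_i=Fs_i/z_i$. So \eqref{eq:A2} reads $\nabla F(\bz)\cdot\bz'\le F(\bz')$. By Euler's identity, this holds for all $\bz,\bz'$ exactly when $F$ is convex.

Now let $e$ be twice continuously differentiable, and write $\Var_{\bs}(\bv)=\sum_is_iv_i^2-(\sum_is_iv_i)^2$. The elasticity of substitution in the direction $\bv$ of log prices (Frenger, 1985) is
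\[
\sigma(\bP,\bv)=-\frac{\sum_{i,h}P_iP_h\,\partial_i\partial_he\;v_iv_h}{e\,\Var_{\bs}(\bv)}
=\frac{\sum_{i<h}s_is_h\,\sigma_{ih}\,(v_i-v_h)^2}{\sum_{i<h}s_is_h\,(v_i-v_h)^2},
\]
where $\sigma_{ih}=e\,\partial_i\partial_he/(\partial_ie\,\partial_he)$ are the Allen-Uzawa elasticities. It is thus a weighted average of the cross elasticities. Directions of zero variance can be ignored, since the numerator then vanishes too. Direct differentiation gives
\begin{align}
\sum_{i,h}\frac{\partial^2\log e}{\partial\log P_i\,\partial\log P_h}\,v_iv_h&=\big(1-\sigma(\bP,\bv)\big)\Var_{\bs}(\bv),\label{eq:hess}\\
\frac1F\sum_{i,h}z_iz_h\frac{\partial^2F}{\partial z_i\,\partial z_h}\,v_iv_h&=\frac{\sigma-\sigma(\bP,\bv)}{1-\sigma}\,\Var_{\bs}(\bv).\notag
\end{align}
Hence (A2) is equivalent to $\sigma(\bP,\bv)\le\sigma$ everywhere if $\sigma<1$, and to $\sigma(\bP,\bv)\ge\sigma$ everywhere if $\sigma>1$.

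\subsection{Two Inequalities}\label{app:ineq}

Inequality \eqref{eq:heinz} is Bhatia's (2006) comparison of the Heinz and Heron means. With $u=\frac12\log(a/b)$ and $c=1-2t$, it reads $\cosh(cu)-1\le c^2(\cosh u-1)$. Comparing power series proves this, with strict inequality when $0<c<1$ and $u\ne0$.

Inequality \eqref{eq:sdpi} is a strong data processing inequality, and $1-\tau^2$ is known in information theory as the contraction coefficient of $\bw$. The reduction to two columns below is due to Ordentlich and Polyanskiy (2020), who also give a bound equivalent to \eqref{eq:BC}. The passage from the quadratic inequality to the Hellinger distance follows Choi, Ruskai and Seneta (1994).

\begin{proof}[Proof of \eqref{eq:sdpi}]
We first show that, for a strictly positive probability vector $\bv$ and any $\bd$ with $\sum_jd_j=0$,
\begin{equation}\label{eq:chi}
\sum_i\frac{(\bw\bd)_i^2}{(\bw\bv)_i}\le(1-\tau^2)\sum_j\frac{d_j^2}{v_j}.
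\end{equation}
Put $f_j=d_j/v_j$, and consider the polytope of probability vectors $\mathbf u$ with $\sum_ju_jf_j=0$. It contains $\bv$. The function
\[
\Phi(\mathbf u)=\sum_i\frac{(\sum_jw_{ij}u_jf_j)^2}{\sum_jw_{ij}u_j}-(1-\tau^2)\sum_ju_jf_j^2\qquad(0/0=0)
\]
is convex, so it suffices to show that $\Phi\le0$ at the vertices. A vertex has at most two nonzero coordinates. If it has one, the corresponding $f_j$ is zero and $\Phi=0$. Otherwise $u_j=\lambda$ and $u_k=1-\lambda$ for some $j\ne k$, and $c:=u_jf_j=-u_kf_k$. Then, by \eqref{eq:tau2},
\[
\Phi(\mathbf u)=c^2\Big[\sum_i\frac{(w_{ij}-w_{ik})^2}{\lambda w_{ij}+(1-\lambda)w_{ik}}-\frac{1-\tau^2}{\lambda(1-\lambda)}\Big]\le0 .
\]
This proves \eqref{eq:chi}.

For strictly positive $\by,\by'$, apply \eqref{eq:chi} with $\bd=\by-\by'$ and $\bv=u\by+(1-u)\by'$. Multiply by $\frac2\pi\sqrt{u(1-u)}$ and integrate over $0<u<1$. The elementary formula
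\[
\frac2\pi\int_0^1\frac{(a-b)^2\sqrt{u(1-u)}}{ua+(1-u)b}\,du=(\sqrt a-\sqrt b)^2\qquad(a,b>0)
\]
gives \eqref{eq:sdpi}. The general case follows by continuity.
\end{proof}

\subsection{Brouwer Degree}\label{app:degree}

We use two standard facts (Deimling, 1985, Chapter 1). Their use in counting economic equilibria goes back to Dierker (1972). Let $\Omega$ be a bounded open neighbourhood of $\mathbf 0$ in a finite-dimensional space, and let $\bV$ be a continuous map of $\overline\Omega$ into that space.
\begin{itemize}
\item If $(1-u)\bx+u\bV(\bx)\ne\mathbf 0$ for all $\bx\in\partial\Omega$ and $u\in[0,1]$, then $\deg(\bV,\Omega,\mathbf 0)=1$ and $\bV$ has a zero in $\Omega$.
\item If $\mathbf 0$ is the only zero of $\bV$ in $\overline\Omega$, and $\bV$ is continuously differentiable near it with nonsingular derivative, then $\deg(\bV,\Omega,\mathbf 0)$ is the sign of the determinant of that derivative.
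\end{itemize}

\end{document}
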